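\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{The Eholzer product on bounded symmetric domains:\\ existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
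\maketitle

\begin{abstract}
We construct the Eholzer product on every irreducible bounded symmetric domain. It is an explicit associative product, built from Rankin--Cohen brackets, on automorphic forms with values in symmetric differentials, and it applies in particular to Siegel and Picard modular forms. It belongs to a one-parameter family, and we prove that, up to rescaling, this family contains every noncommutative product of this kind. We also classify the associative Rankin--Cohen products on scalar-valued forms: in dimension greater than one, the only nontrivial one is a commutative product on the Lie ball.
\end{abstract}

\section{Introduction}

The Rankin--Cohen brackets (RC brackets) of two holomorphic functions of one variable, of weights $k$ and $l$, are
\begin{equation}\label{eq:RC}
[f,g]_n=\sum_{s=0}^n(-1)^s\binom{k+n-1}{n-s}\binom{l+n-1}{s}f^{(s)}g^{(n-s)}.
\end{equation}
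They commute with the action of $SL_2(\R)$, so they send modular forms to modular forms. The most remarkable identity that they satisfy is the associativity of the \emph{Eholzer product}
\begin{equation}\label{eq:Eholzer}
f\star g=\sum_{n\geq0}[f,g]_n\hbar^n .
\end{equation}
It was conjectured by W.~Eholzer (see \cite{Zag94}) and proved in \cite{CMZ97} and \cite{CM04}. Q.~Labriet and L.~Poulain d'Andecy \cite{LP23} deduced it from a change of bracketing governed by the Racah polynomials. In \cite{CMZ97}, the product appears in a one-parameter family of associative products.

RC brackets exist on all bounded symmetric domains and have been much studied there, see \cite{EI98,PZ04} and the survey \cite{KP26}. To our knowledge, it was not known whether they can be assembled into an associative product. In this paper we construct such products on every irreducible domain, and we classify them.

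Let $D$ be an irreducible bounded symmetric domain of rank $r$, characteristic multiplicity $a$ and genus $p$. We realise it in a vector space $V$, as a bounded domain or as a tube. Let $\mathbf G$ be the universal cover of the identity component of its automorphism group. We denote by $\cH_\la$ the space of functions $F(z,\eta)$ which are holomorphic in $z\in D$ and polynomial in $\eta\in V$, with the action
\begin{equation}\label{eq:slash}
(F|g)(z,\eta)=\det(g'(z))^{\la/p}\,F(gz,g'(z)\eta),\qquad g\in\mathbf G .
\end{equation}
We call $\la$ the \emph{weight}. The elements of $\cH_\la$ fixed by a lattice are the automorphic forms of weight $\la$ with values in symmetric differentials, and the scalar-valued forms are those which do not depend on $\eta$.

Under the linear isotropy group, $\Pol(V)$ is the sum of pairwise non-isomorphic irreducible modules $P_\m$, indexed by the partitions $\m=(m_1\geq\dots\geq m_r\geq0)$. Accordingly $\cH_\la=\bigoplus_\m\cH_{\la,\m}$, and we write $p_\m$ for the projections. These are exactly the spaces in which the RC brackets of two scalar-valued forms of large weights take their values \cite{PZ04}. We fix an integer $\la_0>(r-1)a$ and we let $\cH$ be the sum of the $\cH_\la$ over the integers $\la\geq\la_0$.

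\begin{defi}\label{def:RCproduct}
An \emph{RC product} is a product $F\star G=FG+\sum_{n\geq1}C_n(F,G)\hbar^n$ on $\cH[[\hbar]]$, where $C_n$ adds the weights, raises the total degree in $\eta$ by $n$, and is given on each $\cH_{\la,\m}\times\cH_{\mu,\m'}$ by a $\mathbf G$-covariant holomorphic bi-differential operator in $z$.
\end{defi}

Nothing is assumed about the dependence of $C_n$ on $\la,\mu,\m,\m'$. To write down our products, let $z_b$ and $\eta_b$ be the coordinates of $z$ and $\eta$ in a basis of $V$, and set $\partial_b=\partial/\partial z_b$ and $\partial_\eta=\sum_b\eta_b\partial_b$. Let $\omega$ be the operator which acts on $\cH_{\la,\m}$ as the scalar
\begin{equation}\label{eq:omega}
\omega(\la,\m)=\sum_{i=1}^r m_i\bigl(\la+m_i-1-(i-1)a\bigr).
\end{equation}
With $K^b=[\omega,\eta_b]$, we define
\begin{align}
\{F,G\}&=\sum_b\bigl(K^bF\,\partial_bG-\partial_bF\,K^bG\bigr),\label{eq:bracket}\\
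F\circ G&=\sum_{n\geq0}\frac{\hbar^n}{n!}\sum_{b_1,\dots,b_n}(K^{b_1}\cdots K^{b_n}F)(\partial_{b_1}\cdots\partial_{b_n}G).\label{eq:circ}
\end{align}
Finally, for $\kappa\in\C$ and $F\in\cH_{\la,\m}$, we set
\begin{equation}\label{eq:sigma}
\sigma_\kappa F=\sum_{n\geq0}\hbar^n\sum_{\m=\m^0\subset\dots\subset\m^n}\ \prod_{j=1}^n\frac{x_j(x_j+2\kappa)}{2(x_1+\dots+x_j)}\ (p_{\m^n}\partial_\eta)\cdots(p_{\m^1}\partial_\eta)F .
\end{equation}
Here $\m^j$ is obtained by adding one box to $\m^{j-1}$, and $x_j=\omega(\la,\m^j)-\omega(\la,\m^{j-1})$. The condition $\la>(r-1)a$ makes all the $x_j$ positive. Our main result is the following.

\begin{theo}\label{thm:main}
Let $D$ be any irreducible bounded symmetric domain.
\begin{enumerate}
\item For every $\kappa\in\C$, the formula
\begin{equation}\label{eq:star}
F\star_\kappa G=\sigma_\kappa^{-1}(\sigma_\kappa F\circ\sigma_\kappa G)
\end{equation}
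defines an associative RC product, with $C_1=\frac12\{\cdot,\cdot\}$.
\item Every associative RC product which is not commutative is obtained from some $\star_\kappa$ by a substitution $\hbar\mapsto u\hbar$, with $u\neq0$.
\item We have $\star_\kappa=\star_{\kappa'}$ if and only if $\kappa^2=\kappa'^2$. Moreover $C_n(G,F)=(-1)^nC_n(F,G)$ for all $n$.
\end{enumerate}
\end{theo}

In particular, the automorphic forms for any lattice form an associative algebra under $\star_\kappa$. For Siegel modular forms of degree $r$, the condition on the weight is $\la\geq r$, and for the complex ball it is $\la>0$. In dimension one, we recover the family of \cite{CMZ97}, with the Eholzer product at $\kappa=\pm\frac12$.

Our second result shows that vector-valued forms cannot be avoided. A \emph{scalar RC product} is a product $fg+\sum_{n\geq1}C_n(f,g)\hbar^n$ on $\bigoplus_{\la\geq\la_0}\cH_{\la,0}[[\hbar]]$, where $C_n$ is zero or a covariant bi-differential operator of order $n$ on each pair of summands. Recall that the Lie balls are the domains of the groups $SO(2,d)$, $d\geq3$.

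\begin{theo}\label{thm:scalar}
Assume that $\dim D>1$. If $D$ is not a Lie ball, the pointwise product is the only associative scalar RC product. If $D$ is a Lie ball, there is exactly one more up to rescaling $\hbar$, and it is commutative.
\end{theo}

Let us explain the method and its origins. In higher rank, the tensor products which govern a change of bracketing have multiplicities, and we do not compute any Racah coefficient. We start instead from the product $\circ$, which is visibly associative but is not covariant. We show that the Lie algebra of $\mathbf G$ still acts on it by derivations, through a deformed representation, and that $\sigma_\kappa$ intertwines the usual representation with the deformed one. For the classification, we show that any associative RC product can be brought to the form $\circ$, and we then find all the possible deformed representations.

For a tube domain, $\circ$ is the composition of pseudodifferential symbols in the variable $\eta^{-1}$, so that our construction extends the one of \cite{CMZ97}. For the other domains there is no such inverse, and the proof uses only the grading of the Lie algebra. The use of the Casimir element to build $\sigma_\kappa$ comes from equivariant quantization \cite{DLO99,BM06}. That theory deals with differential operators, hence with symbols that are polynomial on the cotangent bundle, whereas ours are polynomial on the tangent bundle. Uniqueness theorems for invariant products are proved in \cite{DEO04} for the cotangent bundles of projective spaces and spheres, and in \cite{Yao14} for RC products in dimension one. In other directions, ring structures on the holomorphic discrete series of symmetric spaces of Cayley type are studied in \cite{DP07}, and the pseudodifferential method is extended to Jacobi forms in \cite{RS26}. We do not treat the weights $\la\leq(r-1)a$, nor do we list the commutative products on $\cH$.

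\section{Modules of holomorphic functions}

In this section, we describe the modules $\cH_{\la,\m}$ and we establish the properties of the operators $K^b$.

\subsection{Notation}

The complexified Lie algebra of $\mathbf G$ is a simple graded Lie algebra $\g=\g_{-1}\oplus\g_0\oplus\g_1$, with $\g_{-1}=V$. The subalgebras $\g_{\pm1}$ are abelian, and they are irreducible $\g_0$-modules. Let $Z\in\g_0$ be the grading element, and let $(\cdot,\cdot)$ be the invariant form for which the long roots have square length $2$. The letters $\alpha,\beta,\xi$ denote elements of $\g_1$, and $v,w$ elements of $V$. By the Jacobi identity,
\begin{equation}\label{eq:jacobi}
[[\alpha,v],\beta]=[[\beta,v],\alpha]\qquad\text{and}\qquad[[\alpha,v],w]=[[\alpha,w],v].
\end{equation}
We fix dual bases $(e_b)$ of $V$ and $(e^b)$ of $\g_1$, and we set
\[z_\alpha=(\alpha,z),\qquad\eta_\alpha=(\alpha,\eta),\qquad X_{\alpha,b}=[\alpha,e_b]\in\g_0 .\]
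Thus $z_b$ and $\eta_b$ correspond to $\alpha=e^b$. If $O_\alpha$ is a family of operators depending linearly on $\alpha$, we write $O^b$ for $O_{e^b}$.

Let $S=\bigoplus_dS^d$ be the algebra of polynomials in $\eta$. We record the weight by a formal variable $t$, and we form the commutative algebra $R=\bigoplus_{\la\in\C}t^\la S$. The Lie algebra $\g_0$ acts on $R$ by derivations, through $A\eta_\alpha=\eta_{[A,\alpha]}$ and $At^\la=\la(Z,A)t^\la$. In particular,
\begin{equation}\label{eq:Xt}
X_{\alpha,b}\,t^\la=\la(\alpha,e_b)\,t^\la .
\end{equation}
The infinitesimal form of \eqref{eq:slash} is the following representation of $\g$, by derivations, on functions of $z$ with values in $R$:
\begin{equation}\label{eq:pi}
\pi(v)=-\partial_v,\qquad\pi(A)=-\partial_{[A,z]}+A,\qquad\pi(\alpha)=-\tfrac12\partial_{[[\alpha,z],z]}+\sum_bz_bX_{\alpha,b}.
\end{equation}
Here $A\in\g_0$, and $\partial_v$ is the derivative in $z$ in the direction $v$. As $\mathbf G$ is connected, a differential operator is covariant if and only if it commutes with $\pi(\g)$.

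Differential operators are determined by their values on polynomials, so we work in the algebra $\cQ=\C[z]\otimes R$. Let $\cP=\C[z,\eta,t^{\pm1}]$ be its part of integral weights, and $\cP_+\subset\cP$ the part of weights at least $\la_0$.

Let $\fa=V\oplus\g_0$. We say that a multilinear map is \emph{of type $n$} if it commutes with $\pi(\fa)$, adds the weights, and lowers the degree in $z$ by $n$. Since it commutes with translations, such a map is a differential operator of order $n$ with constant coefficients. Since it commutes with $\pi(Z)$, it raises the degree in $\eta$ by $n$. For the same reasons, the coefficient $C_n$ of an RC product is of type $n$.

\subsection{The Casimir element}

Choose positive roots in such a way that the roots of $V$ are positive, and let $\rho$ be their half-sum. Let $\gamma_1,\dots,\gamma_r$ be the strongly orthogonal roots of Harish-Chandra in $V$, starting from the simple one. They are long, and $(\rho,\gamma_i)=1+(i-1)a$. We use the theorem of W.~Schmid \cite{Sch69} (see also \cite{FK90}): the $\g_0$-module $S$ is the multiplicity-free sum of the irreducible modules $P_\m$ of highest weights $-\sum_im_i\gamma_i$, and $P_\m$ lies in degree $\sum_im_i$.

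\begin{lemm}\label{lem:tensor}
\begin{enumerate}
\item If $P_{\m'}$ occurs in $P_\m\otimes\g_1^{\otimes n}$, then $\m'$ is obtained by adding $n$ boxes to $\m$.
\item Every $\g_0$-equivariant map $\g_1\otimes\g_1\to S^2$ is symmetric. These maps form a space of dimension $\min(r,2)$.
\end{enumerate}
\end{lemm}
\begin{proof}
The highest weight of $P_{\m'}$ is that of $P_\m$ minus a sum of $n$ roots of $V$. If $\gamma$ is a root of $V$, then $\gamma+\gamma_i$ is not a root, so $(\gamma,\gamma_i)\geq0$. Pairing with $\gamma_i$ gives $m'_i\geq m_i$, and the action of $Z$ gives the number of boxes.

The weights of $\g_1$ have multiplicity one, so $\g_1\otimes\g_1$ is multiplicity-free. Its symmetric part is $S^2$, which is $P_{(2)}$ if $r=1$ and $P_{(2)}\oplus P_{(1,1)}$ otherwise.
\end{proof}

The Casimir element of $\g$ is $\Omega=\Omega_0+\sum_b(e_be^b+e^be_b)$, where $\Omega_0$ is that of $\g_0$.

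\begin{lemm}\label{lem:casimir}
\begin{enumerate}
\item On $\cH_{\la,\m}$, the operator $\pi(\Omega)$ is the scalar $\Omega_{\la,\m}=\Omega_{\la,0}+2\omega(\la,\m)$.
\item If $\la>(r-1)a$ and $\m\subsetneq\m'$, then $\Omega_{\la,\m'}>\Omega_{\la,\m}$.
\item A linear map $\cP_+\to\cP_+$ of type $n\geq1$ which commutes with $\pi(\g)$ is zero.
\end{enumerate}
\end{lemm}
\begin{proof}
The operator $\pi(\Omega)$ commutes with translations and preserves the degree in $z$. It has therefore order zero, and it can be computed on the constant functions. These are killed by $V$, so the highest weight vector of $t^\la P_\m$ is a highest weight vector for $\g$. Its weight is $\nu=\la\chi-\sum_im_i\gamma_i$, where $\chi=(Z,\cdot)$ and $(\chi,\gamma_i)=-1$. Expanding $(\nu,\nu+2\rho)$ gives the first item.

Adding a box in row $i$ increases $\omega(\la,\m)$ by $\la+2m_i-(i-1)a$, which gives the second item.

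If a map of type $n$ has a nonzero component from $\cH_{\la,\m}$ to $\cH_{\la,\m'}$, its symbol is a nonzero equivariant map $P_\m\otimes S^n\to P_{\m'}$. So $\m\subsetneq\m'$ by Lemma \ref{lem:tensor}, and the map does not commute with $\pi(\Omega)$.
\end{proof}

\subsection{A commuting family of derivations}

We introduce the following derivations of $R$:
\begin{equation}\label{eq:K}
K_\alpha=\sum_b\eta_bX_{\alpha,b}.
\end{equation}
This family is equivariant, meaning that $[A,K_\alpha]=K_{[A,\alpha]}$ for $A\in\g_0$. On the generators of $R$, we have
\begin{equation}\label{eq:Kgen}
K_\alpha t^\la=\la\eta_\alpha t^\la,\qquad K_\alpha\eta_\beta=q(\alpha,\beta),\quad\text{where}\quad q(\alpha,\beta)=([\alpha,\eta],[\beta,\eta]).
\end{equation}
The first item below shows that \eqref{eq:K} agrees with the definition of $K^b$ given in the introduction. The third one is the key to the whole construction.

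\begin{lemm}\label{lem:K}
\begin{enumerate}
\item We have $K_\alpha=[\omega,\eta_\alpha]$ and $\sum_bK^bX_{\alpha,b}=[\omega,K_\alpha]$.
\item The operators $K_\alpha$ commute with each other.
\item The expression $E_\alpha(\varphi,\psi)=\sum_b(K^b\varphi)(X_{\alpha,b}\psi)$ is symmetric in $\varphi,\psi\in R$.
\end{enumerate}
\end{lemm}
\begin{proof}
1. On the constant functions, $\pi(\Omega)$ is the action of $\Omega'=\Omega_0-\sum_b[e^b,e_b]$. Let $O_\alpha$ be an equivariant family of operators on $R$ which preserve the weight, and let $(A_i)$, $(A^i)$ be dual bases of $\g_0$. Then
\[[\Omega',O_\alpha]=2\sum_iO_{[A_i,\alpha]}A^i+O_{\Omega'\alpha}.\]
By Lemma \ref{lem:casimir}, $\Omega'$ acts on $\g_1\simeq P_{(1)}$ by $2\omega(0,(1))=0$. The invariance of the form gives $\sum_i[A_i,\alpha]\otimes A^i=\sum_be^b\otimes X_{\alpha,b}$. Hence $[\omega,O_\alpha]=\sum_bO^bX_{\alpha,b}$, and we apply this to $\eta_\alpha$ and to $K_\alpha$.

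2. On $t^\la S$, the operator $K_\alpha$ is the sum of $\la\eta_\alpha$ and of the derivative in $\eta$ in the direction $-[[\alpha,\eta],\eta]$. This is twice the operator $\pi(\alpha)$ on scalar functions of weight $\la/2$, written in the variable $\eta$. The claim follows since $\g_1$ is abelian.

3. As $E_\alpha$ is a biderivation, it is enough to check the symmetry on generators. By \eqref{eq:Xt} and \eqref{eq:Kgen}, both $E_\alpha(t^\la,\psi)$ and $E_\alpha(\psi,t^\la)$ are equal to $\la t^\la K_\alpha\psi$. It remains to treat the pairs $(\eta_\beta,\eta_\xi)$.

Let $T(\alpha,\xi;\beta)$ be the cubic polynomial $q([[\alpha,\eta],\xi],\beta)$. By \eqref{eq:jacobi}, it is symmetric in $\alpha$ and $\xi$. The equivariance of $q$ gives
\[K_\alpha K_\xi\eta_\beta=T(\alpha,\xi;\beta)+T(\alpha,\beta;\xi).\]
Since $K_\alpha$ and $K_\xi$ commute, we get $T(\alpha,\beta;\xi)=T(\xi,\beta;\alpha)$. Therefore $T$ is totally symmetric. Finally, $X_{\alpha,b}\eta_\xi=(e_b,[[\xi,\eta],\alpha])$, so that $E_\alpha(\eta_\beta,\eta_\xi)=T(\xi,\alpha;\beta)$, which is symmetric in $\beta$ and $\xi$.
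\end{proof}

\section{Intertwining operators and construction of the product}

\subsection{A deformed representation}

The $K^b$ and the $\partial_b$ are pairwise commuting derivations of $\cQ$. Formula \eqref{eq:circ} thus defines an associative product on $\cQ[\hbar]$ and on $\cQ[[\hbar]]$. Its coefficient of $\hbar^n$ is of type $n$, so that $\pi(\fa)$ acts by derivations. We write $[F,G]_\circ=F\circ G-G\circ F$, and we note that $[F,G]_\circ=\hbar\{F,G\}+O(\hbar^2)$.

We have $F\circ G=FG$ whenever $F\in\C[z]$ or $G\in R$. It follows that the $\C[\hbar]$-algebra $(\cQ[\hbar],\circ)$ is generated by the algebra $R$ and by the commuting elements $z_b$, with the defining relations
\begin{equation}\label{eq:rel}
[\varphi,z_d]_\circ=\hbar K^d\varphi\qquad(\varphi\in R).
\end{equation}
Indeed, these relations reduce any word to a combination of the elements $f(z)\circ\varphi=f(z)\varphi$.

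For $\kappa\in\C$, we set $\delta^\kappa(X)=\pi(X)$ if $X\in\fa$, and
\begin{equation}\label{eq:delta}
\delta^\kappa(\alpha)=\pi(\alpha)+\hbar B_\alpha,\qquad\text{where}\quad B_\alpha=\tfrac12\sum_bK^bX_{\alpha,b}+\kappa K_\alpha .
\end{equation}

\begin{prop}\label{prop:delta}
The map $\delta^\kappa$ is a representation of $\g$ by derivations of the product $\circ$.
\end{prop}
\begin{proof}
Fix $\alpha$, and write $\delta=\delta^\kappa(\alpha)$, $B=B_\alpha$ and $X_b=X_{\alpha,b}$. On the generators, we have
\[\delta\varphi=\sum_bz_bX_b\varphi+\hbar B\varphi,\qquad\delta z_d=Y_d,\quad\text{where}\quad Y_d=-\tfrac12(e^d,[[\alpha,z],z]).\]
Let us check that these values are compatible with the defining relations. This is clear for the commutation of the $z_d$, since $Y_d\in\C[z]$. For the multiplication of $R$, we have
\[\delta\varphi\circ\psi+\varphi\circ\delta\psi=(\delta\varphi)\psi+\varphi(\delta\psi)+\hbar E_\alpha(\varphi,\psi),\]
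while the Leibniz rule gives
\[\delta(\varphi\psi)=(\delta\varphi)\psi+\varphi(\delta\psi)+\tfrac\hbar2\bigl(E_\alpha(\varphi,\psi)+E_\alpha(\psi,\varphi)\bigr).\]
The two expressions agree by Lemma \ref{lem:K}.

For \eqref{eq:rel}, we deduce from \eqref{eq:jacobi} that $\sum_b(\partial_bY_d)e^b=[[\alpha,z],e^d]=\sum_bz_b[X_b,e^d]$. Hence
\[[\varphi,Y_d]_\circ=\hbar\sum_bz_bK_{[X_b,e^d]}\varphi+\frac{\hbar^2}2\sum_bK^bK_{[X_b,e^d]}\varphi=\hbar\sum_bz_b[X_b,K^d]\varphi+\hbar^2[B,K^d]\varphi ,\]
where we used that the $K^b$ commute. Adding $[\delta\varphi,z_d]_\circ=\hbar K^d\delta\varphi$, we obtain $\hbar\,\delta(K^d\varphi)$, as required. So there is a derivation of $\circ$ with these values on the generators. It sends $f(z)\circ\varphi$ to $(\pi(\alpha)f)\varphi+f\,\delta\varphi$, and thus it is equal to $\delta$.

The family $B_\alpha$ is equivariant and commutes with translations, so all the commutation relations involving $\fa$ hold. Moreover $[\pi(\alpha),B_\beta]=B_{[[\alpha,z],\beta]}$ is symmetric in $\alpha,\beta$ by \eqref{eq:jacobi}. Therefore
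\[[\delta^\kappa(\alpha),\delta^\kappa(\beta)]=\hbar^2M,\qquad\text{where}\quad M=[B_\alpha,B_\beta].\]
Now $M$ is a derivation of $\circ$ which preserves $R$ and kills the $z_d$. So it is a derivation of $R$ which commutes with the $K^d$, by \eqref{eq:rel}. The element $t^{-\la}Mt^\la\in S^2$ is equivariant and antisymmetric in $\alpha,\beta$, hence it vanishes by Lemma \ref{lem:tensor}. Then $M(\eta_dt)=MK^dt=K^dMt=0$, so $M\eta_d=0$ and $M=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, item 1}

\begin{prop}\label{prop:sigma}
On $\cP_+[[\hbar]]$, we have $\sigma_\kappa\pi(X)=\delta^\kappa(X)\sigma_\kappa$ for all $X\in\g$. The map $\sigma_\kappa$ is the only intertwining operator of the form $1+\sum_{n\geq1}\hbar^nT_n$ with $T_n$ of type $n$.
\end{prop}
\begin{proof}
By \eqref{eq:delta} and Lemma \ref{lem:K}, we have
\[\delta^\kappa(\Omega)=\pi(\Omega)-2\hbar\sum_bB^b\partial_b,\qquad\sum_bB^b\partial_b=\tfrac12[\omega,[\omega,\partial_\eta]]+\kappa[\omega,\partial_\eta].\]
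The component of $\sum_bB^b\partial_b$ from $\cH_{\la,\m}$ to $\cH_{\la,\m'}$ is thus $\frac12x(x+2\kappa)\,p_{\m'}\partial_\eta$, where $x=\omega(\la,\m')-\omega(\la,\m)$. By Lemma \ref{lem:tensor}, it vanishes unless $\m'$ is $\m$ with one more box. Comparing with \eqref{eq:sigma}, we find that
\[\delta^\kappa(\Omega)\,\sigma_\kappa F=\Omega_{\la,\m}\,\sigma_\kappa F\qquad\text{for }F\in\cH_{\la,\m}.\]
Let $\mathcal F$ be the sum of the $\cH_{\la,\m'}$ with $\m'\supsetneq\m$. For $X\in\g$, the element $\delta^\kappa(X)\sigma_\kappa F-\sigma_\kappa\pi(X)F$ belongs to $\mathcal F[[\hbar]]$, and it is killed by $\delta^\kappa(\Omega)-\Omega_{\la,\m}$. Modulo $\hbar$, this operator is invertible on $\mathcal F$ by Lemma \ref{lem:casimir}. So the element is zero.

If $T$ is another such intertwining operator, then $\sigma_\kappa^{-1}T$ commutes with $\pi(\g)$. It is the identity by the last item of Lemma \ref{lem:casimir}.
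\end{proof}

The product \eqref{eq:star} is associative because $\circ$ is, and its coefficient $C_n$ is of type $n$. By Propositions \ref{prop:delta} and \ref{prop:sigma}, $\pi(\g)$ acts on it by derivations, which means that each $C_n$ is covariant. The coefficient of $\hbar$ in $\sigma_\kappa$ is $\frac12\sum_bK^b\partial_b+\kappa\partial_\eta$, and so
\[C_1(F,G)=\sum_bK^bF\,\partial_bG-\frac12\sum_b\bigl(K^bF\,\partial_bG+\partial_bF\,K^bG\bigr)=\frac12\{F,G\}.\]
This proves the first item of Theorem \ref{thm:main}.

\begin{rema}
The integrality of the weights has not been used so far. The product $\star_\kappa$ is defined and associative for all real weights $\la>(r-1)a$, and in particular for half-integral ones.
\end{rema}

\subsection{Change of parameter}

For $y\in\C$, we consider the following derivations of $\circ$:
\[\delta^{\kappa,y}(\alpha)=\delta^\kappa(\alpha)+y\hbar\,[\,\cdot\,,\eta_\alpha]_\circ .\]
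The added term is $-y\hbar^2\sum_bq(\alpha,e^b)\partial_b+O(\hbar^3)$. For $s\in\C$, we also consider the automorphism $I_s(F)=t^s\circ F\circ t^{-s}$. It has the form $1+s\hbar\partial_\eta+\cdots$, with a coefficient of type $n$ in front of $\hbar^n$. All these maps preserve $\cP_+[[\hbar]]$.

\begin{lemm}\label{lem:inner}
We have $I_s\,\delta^\kappa(\alpha)\,I_s^{-1}=\delta^{\kappa+s,\,y}(\alpha)$, where $2y=(\kappa+s)^2-\kappa^2$.
\end{lemm}
\begin{proof}
For any derivation $\delta$ of $\circ$, we have $I_s\delta I_s^{-1}=\delta+[\,\cdot\,,W]_\circ$, where $W=\delta(t^s)\circ t^{-s}$. For $\delta=\delta^\kappa(\alpha)$, formulas \eqref{eq:Xt} and \eqref{eq:Kgen} give $W=sz_\alpha+\hbar s(\kappa+\frac s2)\eta_\alpha$. We conclude with $[F,z_\alpha]_\circ=\hbar K_\alpha F$.
\end{proof}

\section{Classification}

\subsection{Cocycles and derivations}

The results of this subsection will also be used in the \emph{scalar case}, where $\cP$ and $\cP_+$ are replaced by their subalgebras of elements independent of $\eta$. In that case, a map of type $n$ is one which commutes with $\pi(\fa)$ and lowers the degree in $z$ by $n$. Since it commutes with $\pi(Z)$, it raises the total weight by $n/(Z,Z)>0$.

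The algebra $\cP$ is the localisation of $\cP_+$ at $t^{\la_0}$. So derivations and biderivations of $\cP_+$ extend uniquely to $\cP$, where they are determined by their values on $t$, $\eta_b$ and $z_b$. By uniqueness, the extensions keep their invariance and homogeneity properties. We use this without further mention.

A bilinear map $c$ is a \emph{cocycle} if
\[Fc(G,H)-c(FG,H)+c(F,GH)-c(F,G)H=0 .\]
If two associative deformations of the pointwise product agree modulo $\hbar^n$, the difference of their coefficients of $\hbar^n$ is a cocycle. We set $c^-(F,G)=c(F,G)-c(G,F)$.

\begin{lemm}\label{lem:cocycle}
Let $c$ be a cocycle on $\cP_+$ of type $n\geq1$.
\begin{enumerate}
\item The map $c^-$ is a biderivation. Outside the scalar case, it vanishes if $n\geq2$.
\item If $c^-=0$, then $c(F,G)=T(F)G+FT(G)-T(FG)$ for a linear map $T$ of type $n$.
\end{enumerate}
\end{lemm}
\begin{proof}
1. The Leibniz rule for $c^-$ is the alternating sum of the cocycle identities for $(F,G,H)$, $(F,H,G)$ and $(H,F,G)$. Let $n\geq2$. For reasons of degree in $z$, the only values of $c^-$ on generators which can be nonzero are the $c^-(z_\alpha,z_\beta)$, for $n=2$. They define an antisymmetric equivariant map to $S^2$, so they vanish by Lemma \ref{lem:tensor}.

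2. We equip $\mathcal E=\cP_+\oplus\varepsilon\cP$ with the product
\[(F+\varepsilon F')(G+\varepsilon G')=FG+\varepsilon\bigl(FG'+F'G+c(F,G)\bigr).\]
It is commutative and associative, and $\fa$ acts on it by derivations. It is graded by the degree in $z$ if we give $\varepsilon$ the degree $n$. Outside the scalar case, it is also graded by the weight.

Multiplication by $\tau=t^{\la_0}$ is injective on $\mathcal E$ and bijective on $\varepsilon\cP$. Hence $\mathcal E$ embeds in the unital algebra $\mathcal E[\tau^{-1}]$, in which $\varepsilon\cP$ is an ideal of square zero with quotient $\cP$. Consider the following quotients in this algebra, the numerators being elements of $\cP_+\subset\mathcal E$:
\[\widehat t=\frac{t^{\la_0+1}}\tau,\qquad\widehat\eta_b=\frac{\eta_bt^{\la_0}}\tau,\qquad\widehat z_b=\frac{z_bt^{\la_0}}\tau .\]
They lift $t$, $\eta_b$ and $z_b$, they have the same degrees, and they transform in the same way under $\fa$. (In the scalar case, we omit $\widehat\eta_b$.) The element $\widehat t$ is invertible, because it is so modulo a nilpotent ideal. These lifts therefore define a graded $\fa$-equivariant homomorphism $\cP\to\mathcal E[\tau^{-1}]$, which is a section of the projection.

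On $\cP_+$, we write this section as $F\mapsto F-\varepsilon T(F)$. Then $T$ is of type $n$. It does not lower the weight, so it takes its values in $\cP_+$. The multiplicativity of the section is the required formula.
\end{proof}

We call \emph{gauge transformation} an operator $T=1+\sum_{n\geq1}\hbar^nT_n$ on $\cP_+[[\hbar]]$, with $T_n$ of type $n$. For such a $T$, we have $T\pi(X)T^{-1}=\pi(X)$ if $X\in\fa$. We can thus write
\begin{equation}\label{eq:conj}
T\pi(\alpha)T^{-1}=\pi(\alpha)+\sum_{n\geq1}\hbar^nD_{\alpha,n},
\end{equation}
where the family $\alpha\mapsto D_{\alpha,n}$ is $\g_0$-equivariant, commutes with translations, and changes the degree in $z$ by $1-n$. Outside the scalar case, it also preserves the weight. We say that a family with these properties has \emph{level $n$}. The coefficient of $\hbar^n$ in $\delta^{\kappa,y}(\alpha)$ also has level $n$, for $n\geq1$.

\begin{lemm}\label{lem:level}
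Let $D_\alpha$ be a family of derivations of $\cP$ of level $n\geq1$. If $n\neq1$, it kills $t$ and the $\eta_b$. If $n\neq2$, it kills the $z_b$.
\end{lemm}
\begin{proof}
The first claim holds for reasons of degree. The element $D_\alpha z_b$ is homogeneous of degree $2-n$ in $z$. It is also independent of $z$, since $D_\alpha$ commutes with translations and kills the constants.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, items 2 and 3}

Let $\star$ be an associative RC product.

\paragraph{The first order term.} We show that $C_1^-=u\{\cdot,\cdot\}$ for some $u\in\C$. The map $C_1^-$ is a covariant biderivation of type $1$. It vanishes on pairs of elements independent of $z$. It also vanishes on the pairs $(z_\alpha,z_\beta)$, since its value there has degree $1$ in $z$ and is invariant under translations. Hence it is given by formula \eqref{eq:bracket}, with $K_\beta$ replaced by the derivation $L_\beta=C_1^-(\cdot,z_\beta)$ of $\C[\eta,t^{\pm1}]$.

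Applying $\pi(\alpha)$ to the equality $C_1^-(\varphi,\psi)=0$, we get
\begin{equation}\label{eq:L}
\sum_b(L^b\varphi)(X_{\alpha,b}\psi)=\sum_b(X_{\alpha,b}\varphi)(L^b\psi)\qquad\text{for }\varphi,\psi\in\C[\eta,t^{\pm1}].
\end{equation}
By Schur's lemma, $L_\beta t=u\,\eta_\beta t$ for a constant $u$. Taking $\psi=t$ in \eqref{eq:L} gives $L_\alpha=uK_\alpha$.

\paragraph{Reduction to the product $\circ$.} Let $\circ_u$ be the product $\circ$ with $\hbar$ replaced by $u\hbar$. We claim that there is a gauge transformation $T$ such that
\begin{equation}\label{eq:T}
T(F\star G)=TF\circ_uTG .
\end{equation}
Suppose that, after a gauge transformation, the two products agree modulo $\hbar^n$. The difference $c$ of their next coefficients is a cocycle of type $n$. It is symmetric, by the previous paragraph if $n=1$ and by Lemma \ref{lem:cocycle} if $n\geq2$. The second item of that lemma provides a map $T_n$ such that, after the further transformation $1+\hbar^nT_n$, the products agree modulo $\hbar^{n+1}$. The claim follows by induction.

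If $u=0$, we see that $\star$ is commutative. From now on we assume that $u\neq0$, and we rescale $\hbar$ so that $u=1$.

\paragraph{The deformed representation.} By \eqref{eq:T}, the operators $\delta'(\alpha)=T\pi(\alpha)T^{-1}$ are derivations of $\circ$. We show that $\delta'(\alpha)=\delta^{\kappa',y}(\alpha)$ for some constants $\kappa'$ and $y$. For any choice of these constants, suppose that the difference has the form $\hbar^nD_\alpha+O(\hbar^{n+1})$, with $n\geq1$. Then $D_\alpha$ has level $n$. Since the difference is a derivation of $\circ$, the operator $D_\alpha$ is a derivation of the pointwise product and of the bracket $\{\cdot,\cdot\}$. We apply Lemma \ref{lem:level} in each of the three possible cases.

\emph{Case $n=1$.} The derivation $D_\alpha$ kills the $z_b$, so it commutes with $K^b=\{\cdot,z_b\}$. By Schur's lemma, $D_\alpha t=x\,\eta_\alpha t$ for a constant $x$. Then $D_\alpha-xK_\alpha$ kills $t$ and commutes with the $K^b$. So it kills $K^bt=\eta_bt$, and hence it vanishes. We can remove $D_\alpha$ by replacing $\kappa'$ with $\kappa'+x$.

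\emph{Case $n=2$.} We have $D_\alpha=\sum_bh(\alpha,e^b)\partial_b$, where $h:\g_1\otimes\g_1\to S^2$ is equivariant. Applying $D_\alpha$ to $\{z_\beta,z_\xi\}=0$ gives
\begin{equation}\label{eq:closed}
K_\xi h(\alpha,\beta)=K_\beta h(\alpha,\xi).
\end{equation}
The map $h=q$ is a nonzero solution, because $q(\alpha,\beta)=K_\beta\eta_\alpha$ and the $K_\beta$ commute. If $r=1$, it spans the solutions by Lemma \ref{lem:tensor}.

If $r\geq2$, the equivariant maps form a plane, so it is enough to exhibit one which is not a solution. For $h(\alpha,\beta)=\eta_\alpha\eta_\beta$, equation \eqref{eq:closed} becomes $q(\alpha,\xi)\eta_\beta=q(\alpha,\beta)\eta_\xi$. Take root vectors $v_i\in V$ and $\alpha_i\in\g_1$ for the roots $\gamma_i$ and $-\gamma_i$, with $(\alpha_i,v_i)=1$. At the point $\eta=v_1+v_2$, we have $\eta_{\alpha_i}=1$ and $q(\alpha_i,\alpha_j)=(\gamma_i,\gamma_j)$ for $i,j\leq2$. So the equation fails for $\alpha=\xi=\alpha_1$ and $\beta=\alpha_2$.

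Thus $h$ is always a multiple of $q$. We can remove $D_\alpha$ by changing $y$, which does not affect the term of order one.

\emph{Case $n\geq3$.} The derivation $D_\alpha$ kills all the generators, so it is zero.

\paragraph{End of the proof of item 2.} We have obtained $\delta'(\alpha)=\delta^{\kappa',y}(\alpha)$. Choose $\kappa$ such that $\kappa^2=\kappa'^2-2y$, and let $s=\kappa'-\kappa$. By Lemma \ref{lem:inner}, the gauge transformation $I_s^{-1}T$ intertwines $\pi$ with $\delta^\kappa$. By Proposition \ref{prop:sigma}, it is equal to $\sigma_\kappa$. As $I_s$ is an automorphism of $\circ$, equation \eqref{eq:T} shows that $\star=\star_\kappa$.

\paragraph{Proof of item 3.} Lemma \ref{lem:inner} and Proposition \ref{prop:sigma} give $\sigma_{-\kappa}=I_{-2\kappa}\sigma_\kappa$, and therefore $\star_{-\kappa}=\star_\kappa$.

Conversely, assume only that $\star_\kappa$ and $\star_{\kappa'}$ agree modulo $\hbar^3$. The gauge transformation $U=\sigma_{\kappa'}\sigma_\kappa^{-1}$ intertwines $\delta^\kappa$ with $\delta^{\kappa'}$, and it is an automorphism of $\circ$ modulo $\hbar^3$. Its coefficient $U_1$ is a derivation of type $1$. It kills $t$ and the $\eta_b$, so $U_1=s\partial_\eta$ for some $s$, by Schur's lemma. The coefficient of $\hbar^2$ in $I_s^{-1}U$ is then a derivation of type $2$, which is zero for reasons of degree. Hence $U\equiv I_s$ modulo $\hbar^3$. Comparing the terms of orders one and two in Lemma \ref{lem:inner}, we get $\kappa'=\kappa+s$ and $y=0$, that is, $\kappa'^2=\kappa^2$.

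Finally, let $C_n$ be the coefficients of $\star_\kappa$. The maps $(F,G)\mapsto(-1)^nC_n(G,F)$ define an associative RC product with the same first order term. By item 2, this product is some $\star_{\kappa'}$. The difference of the second order terms is an antisymmetric cocycle of type $2$, so it vanishes by Lemma \ref{lem:cocycle}. By the previous paragraph, $\kappa'^2=\kappa^2$, and the two products are equal. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{rema}
Equation \eqref{eq:L} explains why symmetric differentials appear. Replace $\C[\eta,t^{\pm1}]$ by any commutative algebra $R'\supset\C[t^{\pm1}]$ on which $\g_0$ acts by derivations. Taking $\psi=t$ shows that every covariant bracket of the form \eqref{eq:bracket} is given by \eqref{eq:K}, with $\eta_\beta$ replaced by $t^{-1}L_\beta t$. So it always comes from an equivariant homomorphism $S\to R'$.
\end{rema}

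\subsection{Proof of Theorem \ref{thm:scalar}}

We are now in the scalar case, with $\dim V>1$. We first note that a linear map of type $n\geq1$ which commutes with $\pi(\g)$ is again zero. Indeed, a nonzero symbol spans a one-dimensional module $P_\m$ with $\m\neq0$. The target of $\cH_{\la,0}$ is then isomorphic to $\cH_{\la,\m}$, and Lemma \ref{lem:casimir} applies.

Let $\star$ be an associative scalar RC product. Suppose that a gauge transformation makes it equal to the pointwise product modulo $\hbar^n$, and let $c$ be the next coefficient. Then $F\star G-G\star F=\hbar^nc^-(F,G)+O(\hbar^{n+1})$, so the biderivation $c^-$ is covariant under the whole of $\g$.

We have $c^-(t,z_\beta)=0$. This holds for reasons of degree if $n\geq2$, and for $n=1$ because the irreducible module $\g_1$ has no quotient of dimension one. So $c^-(t,\cdot)=0$. Applying $\pi(\alpha)$ to $c^-(t,z_\beta)=0$ and using $\pi(\alpha)t=z_\alpha t$, we get $c^-(z_\alpha,z_\beta)=0$. Hence $c^-=0$. By Lemma \ref{lem:cocycle} and induction, there is a gauge transformation $T$ such that $T(F\star G)=(TF)(TG)$. In particular, $\star$ is commutative.

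All the operators $D_{\alpha,n}$ of \eqref{eq:conj} are now derivations. We have $D_{\alpha,1}t=0$, again because $\g_1$ has no quotient of dimension one. By Lemma \ref{lem:level}, we conclude that
\begin{equation}\label{eq:scalardelta}
T\pi(\alpha)T^{-1}=\pi(\alpha)+\hbar^2t^\nu\sum_b\theta(\alpha,e^b)\partial_b ,
\end{equation}
where $\theta(\alpha,\beta)t^\nu$ is a $\g_0$-equivariant bilinear map. The commutator of the operators \eqref{eq:scalardelta} for $\alpha$ and $\beta$ sends $t$ to $\hbar^2(\theta(\alpha,\beta)-\theta(\beta,\alpha))t^{\nu+1}$. Since it vanishes, $\theta$ is symmetric. Moreover $\theta$ determines $T$, by the first paragraph of the proof. In particular, $\theta=0$ gives $T=1$ and the pointwise product.

By the classification of bounded symmetric domains, $\g_1$ carries a nonzero $[\g_0,\g_0]$-invariant symmetric form exactly when $D$ is a Lie ball. The form is then unique up to a factor, which can be absorbed in $\hbar^2$. We also have $r=2$, $\nu=2$ and $P_{(1,1)}\simeq\C t^2$.

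It remains to construct the product in this case. Let $\delta(\alpha)$ be the right hand side of \eqref{eq:scalardelta}, and let $\delta=\pi$ on $\fa$. The commutation relations involving $\fa$ hold. By the Jacobi identity, the derivation $[\delta(\alpha),\delta(\beta)]$ then commutes with translations. It preserves the degree in $z$, so it kills the $z_b$. It kills $t$ because $\theta$ is symmetric. Hence $\delta$ is a representation of $\g$.

We have $\delta(\Omega)=\pi(\Omega)-2\hbar^2t^2\square$, where $\square=\sum_{b,d}\theta(e^b,e^d)\partial_b\partial_d$. Moreover
\[\Omega_{\la+2j,0}-\Omega_{\la,0}=2\omega(\la,(j,j))=2j(2\la+2j-2-a)>0\qquad\text{for }j\geq1.\]
As in the proof of Proposition \ref{prop:sigma}, it follows that the operator given in weight $\la$ by
\[Tf=\sum_{j\geq0}\frac{\hbar^{2j}t^{2j}\,\square^jf}{j!\prod_{i=1}^j(2\la+2i-2-a)}\]
intertwines $\pi$ with $\delta$. Therefore $T^{-1}\bigl((Tf)(Tg)\bigr)$ is an associative scalar RC product. Its coefficient $C_2$ contains a nonzero multiple of $\sum_{b,d}\theta(e^b,e^d)\partial_bf\,\partial_dg$, so it is not the pointwise product.\qed

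\section{Applications}

\subsection{Siegel modular forms}

Let $D$ be the Siegel upper half-space of degree $r$. Then $a=1$, the spaces $V$ and $\g_1$ consist of symmetric matrices, and $(\alpha,\eta)=\tr(\alpha\eta)$. In weight $k$, the operator $K_\alpha$ is the sum of $k\tr(\alpha\eta)$ and of the derivative in $\eta$ in the direction $2\eta\alpha\eta$.

For a subgroup $\Gamma$ of finite index in $Sp_{2r}(\mathbb Z)$, the $\Gamma$-invariant elements of $\cH_{k,\m}$ are the Siegel modular forms attached to the representation of $GL_r$ of highest weight $(k+2m_1,\dots,k+2m_r)$. We denote this space by $M_{k,\m}(\Gamma)$.

\begin{coro}
Let $r\geq2$. The ring $M=\bigoplus_{k\geq r}\bigoplus_\m M_{k,\m}(\Gamma)$ is a Poisson algebra for the bracket \eqref{eq:bracket}, and each $\star_\kappa$ is an associative product on $M[[\hbar]]$ which quantizes this bracket.
\end{coro}
\begin{proof}
The operators $C_n$ are covariant, so they preserve the $\Gamma$-invariant elements. The commutator of $\star_\kappa$ is $\hbar\{\cdot,\cdot\}+O(\hbar^2)$, which gives the Jacobi identity.
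\end{proof}

For scalar-valued forms $f$ and $g$ of weights $k$ and $l$, we have $\{f,g\}=kf\,\partial_\eta g-lg\,\partial_\eta f$, which is the bracket of T.~Satoh \cite{Sat86}. It vanishes on nonzero forms only if $f^l$ and $g^k$ are proportional. On the other hand, Theorem \ref{thm:scalar} shows that for $r\geq3$, no nontrivial choice of coefficients turns the scalar-valued brackets of \cite{EI98} into a universal associative deformation of the pointwise product. For $r=2$, the domain is a Lie ball, and there is a single such choice up to rescaling.

\subsection{Domains of rank one}

Let $D$ be the complex ball of any dimension. For $F\in\cH_{\la,(m)}$ and $G\in\cH_{\mu,(m')}$, we set $k=\la+2m$ and $l=\mu+2m'$. We define $[F,G]_n$ by formula \eqref{eq:RC}, with the derivative replaced by $\partial_\eta$.

\begin{coro}
We have $F\star_\kappa G=\sum_n(\hbar/2)^n\,t_n^\kappa(k,l)\,[F,G]_n$, where the coefficients $t_n^\kappa$ do not depend on the dimension. They satisfy $t_0^\kappa=t_1^\kappa=1$ and
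\begin{equation}\label{eq:t2}
t_2^\kappa(k,l)=1+\frac{4\kappa^2-1}{(k+1)(l+1)(k+l+1)} .
\end{equation}
For $\kappa=\pm\frac12$, they are all equal to $1$. Thus Eholzer's formula \eqref{eq:Eholzer} defines an associative product on the Picard modular forms of positive weight with values in symmetric differentials.
\end{coro}
\begin{proof}
For $r=1$, we have $K^bF=k\eta_bF$ and $x_j=k+2j-2$. With the Pochhammer symbol $(x)_n$, formulas \eqref{eq:circ} and \eqref{eq:sigma} become
\[F\circ G=\sum_n\frac{(2\hbar)^n(\frac k2)_n}{n!}F\,\partial_\eta^nG,\qquad\sigma_\kappa F=\sum_n\hbar^na_n(k)\,\partial_\eta^nF,\qquad a_n(k)=\frac{2^n(\frac k2)_n(\frac k2+\kappa)_n}{n!\,(k)_n}.\]
So $C_n(F,G)$ is a combination of the products $\partial_\eta^sF\,\partial_\eta^{n-s}G$, with coefficients depending only on $k$, $l$ and $\kappa$. In dimension one, $[F,G]_n$ spans the covariant operators of order $n$ for positive weights. This gives the form of the product in every dimension.

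If $G$ does not depend on $z$, then $\sigma_\kappa(F\star_\kappa G)=(\sigma_\kappa F)G$, and therefore
\[C_2(F,G)=\Bigl(a_2(k)-a_2(k+l)+\frac l2\,a_1(k+l+2)\Bigr)G\,\partial_\eta^2F .\]
Since $[F,G]_2=\binom{l+1}2G\,\partial_\eta^2F$, this simplifies to \eqref{eq:t2}.

In dimension one, the Eholzer product is associative \cite{CMZ97,CM04,LP23}. By Theorem \ref{thm:main}, it is equal to some $\star_\kappa$ with $\hbar$ replaced by $2\hbar$, and \eqref{eq:t2} forces $4\kappa^2=1$.
\end{proof}

\begin{rema}
In dimension one, a comparison of the second order terms identifies $\star_\kappa$, up to rescaling $\hbar$, with the product of parameter $1+\kappa$ in \cite{CMZ97}. By \cite{LP23}, the associativity of a product $\sum_nt_n(k,l)[f,g]_n\hbar^n$ amounts to a system of quadratic equations for the $t_n$, whose coefficients are Racah coefficients. Theorem \ref{thm:main} gives all the solutions of this system with $t_0=1$ and $t_1\not\equiv0$, together with their counterparts in every rank.
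\end{rema}

\end{document}
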